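\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bdry}{\partial}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\cu}{\mathsf{u}}
\newcommand{\ca}{\mathsf{n}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}
\title{On the enumeration of tight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results about closed oriented $3$-manifolds. (1) If tight contact structures exist, the number of those with Giroux torsion at most $n$, up to isomorphism, is eventually a quasi-polynomial in $n$. In the irreducible case its degree is the maximal number of disjoint nonisotopic incompressible tori. (2) In the irreducible case, the isomorphism classes of all tight contact structures are parametrized without repetition by finitely many semilinear sets of integer vectors, on which the torsion is piecewise linear or infinite.
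\end{abstract}
\maketitle

This article refines the coarse classification of tight contact structures to an exact count. Manifolds are oriented, and contact structures are positive and cooriented. For a closed connected $3$-manifold $M$, let $N_M(n)$ be the number of isomorphism classes of tight contact structures of Giroux torsion at most $n$. If $M$ is irreducible, let $d(M)$ be the maximal number of disjoint, pairwise nonisotopic, incompressible tori in $M$. In general, let $d(M)$ be the sum of these numbers over the irreducible summands. A {\it quasi-polynomial} is a function which is polynomial on each residue class modulo some integer.

\begin{thm}\label{count}
Let $M$ be a closed $3$-manifold which carries a tight contact structure. For large $n$, the function $N_M(n)$ is a quasi-polynomial of degree exactly $d(M)$. In particular, for some rational number $c_M>0$,
$$N_M(n)=c_M\,n^{d(M)}+O(n^{d(M)-1}).$$
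\end{thm}

The count comes from a classification. A subset of $\N^k$ is {\it semilinear} if it is a finite union of translates of finitely generated submonoids. Fix a group $G$ of orientation-preserving diffeomorphisms of $M$ which contains those isotopic to the identity and the Dehn twists along tori. Write $\xi\cong\xi'$ if $\xi$ and $\xi'$ lie in the same $G$-orbit.

\begin{thm}\label{classification}
Let $M$ be closed and irreducible. There are contact structures $\eta_1,\dots,\eta_r$, each with a system $S_i$ of disjoint, nonisotopic, incompressible pre-Lagrangian tori, such that the Lutz modifications $f_i(\bn)$ of $\eta_i$ along $S_i$, of orders $\bn\in\N^{S_i}$, satisfy the following.
\begin{enumerate}
\item[(a)] They are tight, and they meet every $G$-orbit of tight structures.
\item[(b)] The sets $\{(\bn,\bm): f_i(\bn)\cong f_j(\bm)\}$ are semilinear.
\item[(c)] The sets $\{(\bn,k): f_i(\bn)\text{ has torsion at least }k\}$ are semilinear.
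\end{enumerate}
Consequently there are semilinear sets $P_i$ such that the $f_i(\bn)$, $\bn\in P_i$, represent each tight orbit exactly once. Theorem~\ref{count} also holds for the number of $G$-orbits.
\end{thm}

\n
Structures of infinite torsion are included in Theorem~\ref{classification}.

V.\ Colin, E.\ Giroux and K.\ Honda \cite{CGH1,CGH2} proved that an atoroidal manifold has finitely many tight structures up to isotopy. For irreducible $M$ this is the case $d(M)=0$, with $G$ as small as possible. For toroidal manifolds, the closest earlier result is \cite[Th\'eor\`eme 6]{CGH2}:

\begin{thm}[Colin--Giroux--Honda]\label{cgh}
On a closed $3$-manifold, the tight structures of a given finite torsion are finite in number, up to isotopies and Dehn twists along tori.
\end{thm}

\n
Thus $N_M(n)$ was known to be finite. By work of Colin \cite{Co2} and Honda--Kazez--Mati\'c \cite{HKM}, it was known to be unbounded when $M$ is irreducible and toroidal. F.\ Bourgeois and Colin \cite{BC} distinguished explicit families up to isotopy, though not in general up to isomorphism. Theorem~\ref{count} has an analogue for essential surfaces, due to Dunfield--Garoufalidis--Rubinstein \cite{DGR}.

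Part (a) of Theorem~\ref{classification} is preparatory, and we obtain it by the method of \cite{CGH2,CGH3}. The main point is to control the coincidences among the $f_i(\bn)$. The difficulty is that an isomorphism may send the tori of one family across those of another. We show that deep torsion can always be moved off a given torus without changing the Lutz modification it defines (Proposition~\ref{crossing}). It follows that such modifications commute even when the tori intersect, and a theorem on commutative monoids then gives (b) and (c).

\section{Contact geometry near a torus}

We use convex surface theory as in \cite{Gi1,Ho1}: flexibility, Legendrian realization, edge rounding, bypasses, and the classification of tight structures on solid and thickened tori (see also \cite{Gi3}). A {\it layer} is a thickened torus, and $M|T$ denotes $M$ cut open along $T$.

\subsection{Lutz modifications and torsion}

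Let $W=T^2\times\R$, with the contact form $\cos t\,dx-\sin t\,dy$. Every element of $SL_2(\Z)$ lifts to a contactomorphism of $W$ which commutes with $t\mapsto t+2\pi$. A torus is {\it pre-Lagrangian} if it has a neighborhood modeled on that of some $T^2\times\{\theta\}$. The {\it Lutz modification} of order $n$ along it inserts the layer $T^2\times[\theta,\theta+2\pi n]$. We let $\tor_T(\xi)$ be the supremum of the $n$ for which such a layer embeds in $(M,\xi)$ with core isotopic to $T$. The {\it torsion} $\tor(\xi)$ is the supremum over all $T$. If $\xi$ is tight and $\tor_T(\xi)\ge1$, then $T$ is incompressible, since a compressing disk would give an overtwisted disk.

\begin{lemma}\label{removal}
If a closed tight manifold contains $T^2\times[0,4\pi]\subset W$, then removing one full twist from this layer leaves it tight.
\end{lemma}

\begin{proof}
The removal is the result of Legendrian surgery on a link in the layer \cite[\S5]{LS}, \cite{GHV}. Legendrian surgery on a closed manifold preserves tightness \cite{Wa}.
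\end{proof}

When $T^2\times\{\theta\}$ has rational slope, let $T_\theta$ be its convex perturbation with two dividing curves, and let $W[\theta',\theta]$ be the layer between $T_{\theta'}$ and $T_\theta$. The classification of layers \cite{Gi3,Ho1,Ho2} includes the following fact, and the analogous one for the top of the layer.
\begin{enumerate}
\item[($*$)] If attaching a basic slice to the bottom of $W[\theta,\theta+2\pi]$ gives a tight layer, then the slice is $W[\theta',\theta]$ for some $\theta'<\theta$.
\end{enumerate}

\subsection{Cups and caps}

An $S^1$-invariant contact structure on $\Sigma\times S^1$ is determined up to isotopy by its {\it diagram}. This is the multicurve in $\Sigma$ over which the fibers are Legendrian, together with the signs of the complementary regions \cite{Gi4}. A disconnected diagram with a contractible circle is overtwisted. With fibers along $\bdry_y$, the diagram of $W$ consists of the circles $t\in\pi\Z$.

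Put a convex torus in standard form and call the direction of its dividing curves {\it vertical}. Between consecutive dividing curves lies one vertical Legendrian circle. We call the images of these circles in the quotient by vertical rotation the {\it points} of the torus, and the intervals between them its {\it slots}.

Let $X$ be bounded by convex tori. We write $X\cu_s$ for the result of attaching a layer whose diagram is a product, except for one short arc joining two new points of the outer boundary. Here $s$ is the slot between the new points. We write $X\ca_s$, and speak of attaching a {\it cap}, if instead the short arc joins the two points of a slot $s$ of $\bdry X$. The side of the layer containing the arc must have at least four points. We say that $X$ {\it has a cup at $s$} if $X=X_0\cu_s$ for some $X_0$.

Such equalities mean isotopy relative to the boundary, after the evident sliding of points. Isotopy of diagrams gives three rules:
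\begin{itemize}
\item $\cu_s\ca_s$ is overtwisted;
\item $\cu_s\ca_{s'}$ is a product if the slots $s$ and $s'$ are adjacent;
\item operations at disjoint slots commute whenever both orders are defined.
\end{itemize}

If a boundary torus has at least four points, the layer given by a bypass along a ruling curve is a cup. So a boundary-parallel dividing arc along a ruling of such a torus produces a cup. The use of caps to undo cups goes back to Honda's templates \cite{Ho3}.

\begin{lemma}\label{cups}
Suppose that $X=X_0\cu_s$, and let $s'$ be a slot adjacent to $s$.
\begin{enumerate}
\item[(a)] $X_0=X\ca_{s'}$. Thus $X_0$ is determined by $X$ and $s$, it contains a copy of $X$, and it is tight if and only if $X$ is.
\item[(b)] If $X$ is tight, it has no cup at $s'$.
\item[(c)] If $X$ has a cup at a slot $s''$ disjoint from $s$, then so does $X_0$, unless $s$ and $s''$ lie on the same torus and it has exactly four points.
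\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the second rule. A cup at $s'$ would make $X_0=X\ca_{s'}$ overtwisted, which proves (b). In (c) we can choose $s'$ disjoint from $s''$, and then $\ca_{s'}$ commutes with $\cu_{s''}$.
\end{proof}

\begin{lemma}\label{factor}
A tight layer with convex boundary and no cups is either a product, or has two points on each side and is a union of basic slices.
\end{lemma}

\begin{proof}
The case of two points on each side is part of the classification. Suppose one side has at least four. If the boundary slopes differ, an annulus bounded by rulings of slope close to the dividing slope of the other side gives a cup, by the imbalance principle. If they agree, take rulings which meet each dividing curve once. Unless this gives a cup, all dividing arcs cross the annulus. Its complement is then a solid torus with two longitudinal dividing curves, and uniqueness on this solid torus shows that the layer is a product.
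\end{proof}

\section{Normalizing a convex torus}

Until Section~\ref{sums}, $M$ is closed and irreducible, and $\xi$ is tight.

\subsection{Reductions}

Fix a torus $T\subset M$. A {\it state} is a contact structure isotopic to $\xi$ for which $T$ is convex, taken up to deformation through such structures. By isotopy extension, a convex torus isotopic to $T$ gives a state. We describe a state by the contact manifold $X=M|T$, with its two boundary tori $T^+$ and $T^-$.

If $X=X_0\cu_s^+$, moving $T$ across the cup gives the state
\begin{equation}\label{reduction}
X_0\ca_s^-=X\ca_{s'}^+\ca_s^-,
\end{equation}
where $s'$ is adjacent to $s$. We call this move, and its analogue on $T^-$, a {\it reduction}. By (\ref{reduction}) it depends only on the slot and the side. Moreover, it can be realized by changing the contact structure only near $T$.

There are two moves between states with two points. A {\it transfer} moves $T$ across a basic slice. A {\it jump} exchanges the two reductions of a four-point state which has cups at two disjoint slots on the same side.

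\begin{prop}\label{peak}
{\rm(a)} A state without cups has the least number of points among all states.
{\rm(b)} Any two states with two points are related by transfers and jumps.
\end{prop}

\begin{proof}
Following Colin \cite{Co1}, replace an isotopy of tori by a sequence of convex tori in which consecutive terms cobound a layer. By Lemma~\ref{factor}, any two states are then joined by a path of reductions, inverse reductions and transfers. As in the diamond lemma, we remove the {\it peaks} of this path, namely the states $X$ whose two neighbors are both reductions of $X$. Let $s$ and $s''$ be the slots involved.

Suppose the cups are on opposite sides. Lemma~\ref{cups}(c) gives $X=X_1\cu_s^+\cu_{s''}^-$, and $s\ne s''$ by tightness. If the slots are adjacent, both reductions give $X_1$. If they are disjoint and there are at least six points, both neighbors reduce to $X_1\ca_s^-\ca_{s''}^+$. If they are disjoint and there are four points, the neighbors cobound a layer and are related by transfers.

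Suppose both cups are on $T^+$. If $s=s''$ the neighbors agree, and adjacent slots are excluded by Lemma~\ref{cups}(b). If the slots are disjoint and there are at least six points, then $X=X_1\cu_s^+\cu_{s''}^+$ and both neighbors reduce to $X_1\ca_s^-\ca_{s''}^-$. With four points we have a jump.

In each case the peak is replaced by states with fewer points, so we reach a path without peaks. This proves (b). Starting from a state with no cups and at least four points, the number of points along such a path can only increase. This proves (a).
\end{proof}

\subsection{Lutz modifications as operators}

Fix coordinates on $T$. A {\it placement} of a two-point state $X$ is a number $\theta$ such that $T_\theta\subset W$ has the same dividing slope as $T$. There are two placements modulo $2\pi$. Let $L(X,\theta)$ be the structure on $M$ obtained by inserting $W[\theta,\theta+2\pi]$ along $T$. Let $\widehat X(\theta)$, the {\it completion}, be obtained by attaching to $T^+$ and $T^-$ the parts of $W$ above and below $T_\theta$. The completion along a pre-Lagrangian torus is defined in the same way.

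\begin{prop}\label{operator}
Let $T$ be pre-Lagrangian, let $\xi'$ be the Lutz modification of order one along $T$, and let $X$ be any two-point state. Each $L(X,\theta)$ is overtwisted or isotopic to $\xi'$. If $\xi'$ is tight, then for some $\theta$ it is isotopic to $L(X,\theta)$, and the completion along $T$ is contactomorphic to $\widehat X(\theta)$ by a map which is the identity far out in both ends.

If $X$ comes from perturbing another pre-Lagrangian torus, then this $\theta$ is its angle modulo $2\pi$.
\end{prop}

\begin{proof}
Call a placement {\it good} if $L(X,\theta)$ is tight. A perturbed pre-Lagrangian torus has a basic slice of $W$ next to it, so by ($*$) only its own angle can be good. By Proposition~\ref{peak}(b), it suffices to show that transfers and jumps carry good placements to good placements, preserving $L$ and the completion. For a transfer this is ($*$): the slice is a piece of $W$, and we replace $\theta$ by $\theta'$.

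For a jump, let $Z$ have points $1,2,3,4$ and cups on $T^+$ at $12$ and $34$. The first reduction is $X=Z\ca^+_{23}\ca^-_{12}$, with points $3,4$. The diagram of the inserted layer consists of an arc cutting off one slot of $T^+$, a core circle, and an arc cutting off the other slot of $T^-$. The two placements correspond to the two choices of slot.

If the slot on $T^+$ is $34$, the inserted layer begins with $\cu_{12}\ca_{34}$, where the cup is a finger of the core circle. Then $L(X,\theta)$ contains $Z\ca^+_{34}$, which is overtwisted. So a good placement makes the other choice. In that case $L(X,\theta)$ is obtained from $Z$ by inserting the diagram with arcs $23$ and $41$ on $T^+$, one core circle, and arcs $12$ and $34$ on $T^-$. For the completion, each pair of arcs is followed by infinitely many circles. These descriptions are unchanged when the labels are shifted by two, so they also apply to the second reduction.
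\end{proof}

From now on we work with isotopy classes of structures and of tori, and write $0$ for any overtwisted structure. If $\tor_T(\xi)\ge1$, Proposition~\ref{operator} shows that the Lutz modification $L_T\xi$ is well defined. We set $L_T0=0$. If $L_T\xi\neq0$, then $\tor_T(L_T\xi)\ge\tor_T(\xi)+1$.

\begin{lemma}\label{disjoint}
Let $T$ and $T'$ be disjoint tori with $\tor_T(\xi)\ge1$.
\begin{enumerate}
\item[(a)] If $L_T\xi\ne0$, then passing to $L_T\xi$ does not decrease $\tor_{T'}$, and does not increase the least number of dividing curves of $T'$.
\item[(b)] If $\tor_{T'}(\xi)\ge1$, then $L_{T'}L_T\xi=L_TL_{T'}\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given any layer around $T'$, make $T$ convex in its complement. By Proposition~\ref{peak}(a) and (\ref{reduction}), we can reduce $T$ to two points without touching the layer. Computing $L_T\xi$ in this state proves (a).

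For (b), we may assume by symmetry that $L_{T'}L_T\xi\ne0$. Arrange in the same way that $T'$ has two points and misses a torsion layer around $T$. Then $L_{T'}L_T\xi$ is obtained by lengthening this layer and inserting some $W[\theta,\theta+2\pi]$ along $T'$. By Lemma~\ref{removal}, the insertion alone gives a tight structure, which must be $L_{T'}\xi$.
\end{proof}

On the tori with $\tor_T(\xi)\ge1$, let $\sim$ be the equivalence relation generated by the pairs of {\it disjoint} tori with $L_T\xi=L_{T'}\xi$. It depends on $\xi$.

\section{Moving torsion off a torus}

The following is our main tool.

\begin{prop}\label{crossing}
Let $T$ be an incompressible torus isotopic to a convex torus with at most $C$ dividing curves. Suppose that $\xi$ contains a layer of $W$ with $m\ge C+6$ full twists and core $T'$. Then $T'\sim T''$ for some torus $T''$ which is disjoint from $T$ and has $\tor_{T''}(\xi)\ge m-4$. If $T$ and $T'$ miss a given system of incompressible tori, so does $T''$.

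If removing a twist from the layer gives a universally tight structure, one can take $T''$ isotopic to $T'$.
\end{prop}

\n
The loss of torsion does not depend on how often $T'$ meets $T$.

\begin{proof}
Isotop $T$, in the complement of the given system, to meet $T'$ minimally. We may assume that the intersection is nonempty. After a linear change of coordinates, $T$ crosses the layer in annuli $\{x=\text{const}\}$. Each contains at least $2m-1$ Legendrian circles $t\in\pi\Z$ in its interior. Make $T$ convex, keeping the annuli between the outermost circles fixed. Put $k=2m-4$, so that $k$ is even, $k\geq 12$ and $k>C$.

Two disjoint slots of $\bdry X$ are {\it linked} if attaching a cap at either one gives a manifold with a cup at the other. Linked slots stay linked when we attach a cap away from them. By Lemma~\ref{cups}(c), they also stay linked when we remove a cup away from them; the four-point exception will not arise.

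A {\it configuration} is a state $X$ with $r\ge1$ disjoint {\it rows} of $k$ consecutive points on $T$, each numbered from one of its ends, and a pairing of the $2r$ copies of the rows on $T^+\sqcup T^-$. For each pair $(a,b)$ we require the following.
\begin{enumerate}
\item[(i)] There is a {\it band} in $X$, that is, a copy of $(\text{rectangle})\times S^1$ whose diagram consists of parallel arcs joining $a_i$ to $b_i$ for $2\le i\le k-1$. The bands are disjoint and close up to a single layer in $M$.
\item[(ii)] The slots $a_ia_{i+1}$ and $b_ib_{i+1}$ are linked for $1\le i<k$.
\end{enumerate}
Our initial state gives a configuration whose layer has core $T'$. We always denote the current core by $T'$. We will repeatedly decrease the number of points, replacing the core by an equivalent torus, until it misses $T$.

\s\n
{\it Step 1: narrowing a band.} Let $Y$ be obtained from $X$ by deleting two adjacent arcs from the band of $(a,b)$. We claim that, for $1\le i<k$,
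\begin{equation}\label{narrow}
X\ca_{a_ia_{i+1}}=Y\cu_{b_ib_{i+1}},\qquad X\ca_{b_ib_{i+1}}=Y\cu_{a_ia_{i+1}}.
\end{equation}
By (ii), these hold with some manifolds $Y_i$ and $Y_i'$ in place of $Y$. For $2\le i\le k-2$, sliding the cap along the band gives $Y_i=Y_i'=Y$. For $j=i\pm1$, Lemma~\ref{cups}(a) gives $Y_i=X\ca_{a_ia_{i+1}}\ca_{b_jb_{j+1}}=Y_j'$. This proves the claim. In particular,
\begin{equation}\label{local}
Y=X\ca_{a_2a_3}\ca_{b_3b_4}.
\end{equation}
Narrowing all the bands removes a twist from the layer. The result $\xi^-$ is tight by Lemma~\ref{removal}. By (\ref{local}), $Y$ embeds in it, so $Y$ is tight. The same formula shows that {\it $\xi^-$ depends only on $X$ and the paired rows, and not on the choice of bands.}

\s\n
{\it Step 2: locating a cup.} Since $k>C$, Proposition~\ref{peak}(a) gives a cup at some slot $s$, say on $T^+$. Suppose that $s$ misses the rows. The caps in (\ref{reduction}) then involve no point of a row, except possibly an extreme one. So the reduction preserves (i) and (ii), as well as $T'$ and $\xi^-$, and we start again.

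Suppose instead that $s$ meets a row $a$, paired with $b$. It is not a slot $a_ia_{i+1}$, because $X\ca_{a_ia_{i+1}}$ is tight by (\ref{narrow}). After reversing all numberings if necessary, $s$ joins $a_1$ to its neighbor other than $a_2$. If that neighbor were not $b_1$, then $s$ would be disjoint from $b_1b_2$. The tight manifold $X\ca_{b_1b_2}$ would then have cups at the adjacent slots $s$ and $a_1a_2$, contrary to Lemma~\ref{cups}(b). Hence $s=a_1b_1$, and in particular $r\ge2$.

\s\n
{\it Step 3: one cup forces a whole nest.} Let $\cu^{(l)}$ denote $l$ nested cups joining $a_i$ to $b_i$, $i\le l$. By Lemma~\ref{cups}(a), removing the cup at $s$ gives $X\ca_{a_1a_2}=Y\cu_{b_1b_2}$, in which $b_1$ takes the place of $a_2$. Therefore
$$X=Y\cu^{(2)}.$$
If $X$ has $l\le k-4$ nested cups between the two rows, then so does $Y=X\ca_{a_{k-1}a_k}\ca_{b_{k-2}b_{k-1}}$, and hence $X$ has $l+2$. So $X$ has $k-2$ of them. If $r\ge3$, the point $e$ following $b_k$ lies in neither row. Using $Y=X\ca_{a_{k-1}a_k}\ca_{b_ke}$, we can then go one step further.

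Thus $X=X_0\cu^{(l)}$, where $l=k$ if $r\ge3$ and $l=k-2$ if $r=2$.

\s\n
{\it Step 4: rerouting the layer.} By Lemma~\ref{cups}(a), $X_0$ is obtained from $X$ by attaching caps which involve only the rows $a,b$ and possibly $e$. So $X_0$ contains copies of all the other bands. Extend them straight across the layer $\cu^{(l)}$, and use the nested cups as a new band for $(a,b)$. These bands close up to a layer whose diagram has at least $k-3$ parallel circles. It therefore has at least $m-4$ full twists.

Its core $T''$ is obtained from $T'$ by replacing the annulus in the old band by one parallel to the annulus of $T$ between the two rows. The latter meets $T'$ twice from the same side, the one numbered $1$. Hence $T''$ can be pushed off $T'$. It also lies near $T\cup T'$, so it misses the given system. By Step 1,
$$L_{T'}\xi^-=\xi=L_{T''}\xi^-.$$
Lemma~\ref{disjoint}(b) now gives $L_{T'}\xi=L_{T'}L_{T''}\xi^-=L_{T''}L_{T'}\xi^-=L_{T''}\xi$. So $T'\sim T''$.

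If $r=2$, then $T''$ can be pushed off $T$ and we are done. If $r\ge3$, move $T$ across $\cu^{(k)}$. This attaches $k$ nested caps $\ca^{(k)}$ to $X_0$ along $T^-$. They join two bands, with pairs $(a',a)$ and $(b,b')$, into one band with pair $(a',b')$. Condition (i) holds with core $T''$.

It remains to check (ii) for the new pair. We have $X_0\ca_{a'_ia'_{i+1}}=Z\cu_{a_ia_{i+1}}$ for some $Z$, and so
$$X_0\ca^{(k)}\ca_{a'_ia'_{i+1}}=Z\cu_{a_ia_{i+1}}\ca^{(k)}=Z\ca_{b_ib_{i+1}}\ca^{(k-2)}.$$
The slots of $(b,b')$ are still linked in $Z$, so this manifold has a cup at $b'_ib'_{i+1}$. The other direction is symmetric. We have a configuration with $r-2$ rows and the same $k$, and the induction continues.

\s\n
{\it Step 5: the universally tight case.} Suppose that $\xi^-$ is universally tight, and consider the first time we reach Step 3. By minimality, the core annulus of the band of $(a,b)$ is not boundary-parallel. In the cover of $X$ corresponding to $\pi_1(T^+)$, the rows $a$ and $b$ on the distinguished lift of $T^+$ are therefore ends of different lifts of the band. Attach caps at $a_2a_3$ and $b_2b_3$ on this torus. The nested cups make the result overtwisted. But applying (\ref{local}) to each lifted band embeds it in a cover of $(M,\xi^-)|T$, which is tight. So $T$ and $T'$ were disjoint to begin with.
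\end{proof}

Call a torus {\it large} for $\xi$ if its torsion is at least $12$.

\begin{cor}\label{commute}
Let $T'$ be large for $\xi$.
\begin{enumerate}
\item[(a)] If $L_{T'}\xi\neq0$, then $\tor_T(L_{T'}\xi)\ge\tor_T(\xi)$ for every torus $T$, and tori which are equivalent for $\xi$ are equivalent for $L_{T'}\xi$.
\item[(b)] If $T$ is also large, then $L_TL_{T'}\xi=L_{T'}L_T\xi$.
\end{enumerate}
\end{cor}

\begin{proof}
A torus of positive torsion has a representative with two dividing curves. By Proposition~\ref{crossing} with $C=2$, we can therefore replace $T'$ by an equivalent torus which misses any one, or any two disjoint, such tori. Part (a) then follows from Lemma~\ref{disjoint}, applied to $T$ and to the pairs generating $\sim$. For (b), choose $T''\sim T$ disjoint from $T'$. By (a) and Lemma~\ref{disjoint}(b),
$$L_TL_{T'}\xi=L_{T''}L_{T'}\xi=L_{T'}L_{T''}\xi=L_{T'}L_T\xi.\qedhere$$
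\end{proof}

\section{From branched surfaces to disjoint tori}

In this section we prove Theorem~\ref{classification}(a). Two structures are {\it twist-equivalent} if they differ by isotopies and Dehn twists along tori, relative to the boundary. Consider a sequence of tight structures on a compact manifold which agree near its convex boundary. Call it {\it tame} if the terms of some subsequence are twist-equivalent to Lutz modifications of a single structure along a single system of disjoint pre-Lagrangian tori. Call the manifold {\it tame} if all such sequences are.

Suppose that a surface, closed or with fixed Legendrian boundary, can be made convex with only finitely many dividing sets along the sequence. By flexibility, a subsequence agrees near the surface. It then suffices to prove tameness after cutting along it. This always applies to disks.

\subsection{Tame pieces}

A {\it semi-bundle} is a union of two twisted $I$-bundles over the Klein bottle.

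\begin{lemma}\label{tame}
Circle bundles over surfaces with nonempty boundary, torus bundles and semi-bundles are tame.
\end{lemma}

\begin{proof}
For solid tori and layers this follows from their classification. For any other circle bundle, with base $\Sigma$, choose vertical annuli which cut it into a solid torus. There are three cases.

First suppose that all dividing curves on the boundary are vertical. Take the annuli convex, bounded by vertical Legendrian circles. The solid torus then has longitudinal dividing curves, so its contact structure is invariant. Hence each structure is given by a diagram in $\Sigma$ with fixed endpoints (compare \cite{Gi4,Ho2}; the signs are twisted if $\Sigma$ is nonorientable). Dehn twists of $\Sigma$ lift to twists along tori. Up to these there are finitely many tight diagrams, apart from the numbers of parallel copies of two-sided circles. Two extra copies amount to a Lutz modification.

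Next suppose that infinitely many terms have a Legendrian fiber with zero twisting. For each nonvertical boundary torus, take a parallel convex torus through a copy of this fiber. Its dividing curves are vertical, and by Lemma~\ref{factor} we can reduce their number to two. Cutting along these tori leaves layers and the first case.

Otherwise, we may assume that the annuli, with fixed Legendrian boundary, have no closed dividing curves. Their dividing sets are then finite in number up to spiraling. The group $H_1(\Sigma;\Z)$ of vertical diffeomorphisms changes the spiraling arbitrarily, and the twists along vertical tori generate a subgroup of finite index. So we can cut along the annuli.

For a torus bundle or semi-bundle, Theorem~\ref{cgh} applies if infinitely many terms have zero torsion. Otherwise almost every term contains an incompressible torus with pre-Lagrangian representatives of every angle. Incompressible tori are finite in number up to isotopies and twists \cite{Jo}, so we can cut along a fixed one. The pieces are circle bundles.
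\end{proof}

\subsection{Tameness of $M$}

We use the following results of \cite[\S\S2.3, 3]{CGH1} and \cite{CGH2}. There are finitely many pairs $(N,\xi_0)$, where $N\subset M$ is a fibered neighborhood of a branched surface without boundary and $\xi_0$ is a contact structure tangent to the fibers. A nonnegative integral solution $w$ of the branch equations defines a structure $\xi_w$, with $w$ additional turns along the fibers. Every tight structure is isotopic to some $\xi_w$. Adding a turn along a carried torus of weight $u$ changes $\xi_w$ into $\xi_{w+u}$. Carried surfaces are unions of tori and Klein bottles.

\begin{prop}\label{Mtame}
$M$ is tame.
\end{prop}

\begin{proof}
We may assume that the sequence is $\xi_{w_k}$ for one pair $(N,\xi_0)$, and that each $w_k$ has the least total weight in its twist-equivalence class. Pass to a subsequence in which every coordinate is constant or increases to infinity. Replace $\xi_0$ by the first term and delete the sectors of constant weight. Now all weights tend to infinity.

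Choose a fully carried surface and thicken it along the fibers to an $I$-bundle $Q$ whose boundary contains the horizontal boundary of $N$. The closure $J$ of $N\setminus Q$ is an $I$-bundle over a compact surface, with the same vertical boundary as $N$.

\s\n
{\it Step 1: degrees.} This step adapts the Degree Lemma of \cite{CGH3}. Let $A$ be a vertical boundary annulus, let $c$ be a component of $\bdry A$, and let $F\subset\bdry Q$ be the torus containing $c$. Let $e$ be the absolute value of the winding number of the characteristic foliation of $F$ relative to the tangent of $c$. It depends only on $A$, and $e=1$ if $c$ bounds a disk in $F$. We claim that $e=0$ if $c$ is essential in $F$.

Suppose not. Push $F$ slightly into $Q$ and make it generic for a given $\xi_w$. The angle of its foliation is $2\pi\rho+g$, where $\rho$ is an integral linear form and $g$ is a real function on $F$. Orient $c$ so that $\rho(c)=e$. Since $\rho\ne0$, there are closed leaves. They lie in $\ker\rho$, so $c$ crosses every Reeb component and is tangent to the foliation somewhere in each. The foliation near $c$ is fixed, so the number of Reeb components is bounded independently of $w$.

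Choose coordinates in which one family of circles consists of closed leaves and closed transversals. Then $g$ is bounded independently of $w$. So for some fixed $n$, adding $n$ turns along $F$ creates a layer with the form
$$\cos(t+2\pi\rho)\,dx-\sin(t+2\pi\rho)\,dy.$$
This form is preserved by the flow $(z,t)\mapsto(z-\tau c,\,t+2\pi e\tau)$, where $z=(x,y)$. Lengthening the layer by $2\pi e$ therefore has the effect of a Dehn twist. Let $u$ be the weight of $F$, and take $w=w_k-(n+e)u$ with $k$ large. We find that $\xi_{w_k}$ is twist-equivalent to $\xi_{w_k-eu}$, against minimality.

Hence the two components of $\bdry A$ are both essential or both inessential. If $c$ is essential, consider the annulus of fibers which enters $Q$ from $c$. As $e=0$, its angle with the contact planes is a real-valued function. For large $k$ we can put many turns in a collar of $F$. A level set of the angle, with value in $\pi\Z$, is then a Legendrian curve $c^*$ parallel to $c$ with zero twisting.

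\s\n
{\it Step 2: disks.} For each inessential $c$, push the interior of its disk into $Q$, pushing larger disks deeper. We obtain disjoint proper disks in $N$ which miss the curves $c^*$. Cut along them. This splits some balls off $Q$, and each annulus $A$ with inessential boundary now lies in a boundary sphere. Fill these spheres with tight balls $D^2\times I$, extending the $I$-bundle $J$, and call the result $N^*$.

Filling with tight balls is a bijection on isotopy classes of tight structures \cite{El,Co1}. The tori used in twists and Lutz modifications can be made to miss the balls. So it suffices to treat $N^*$.

The horizontal boundary of the extended $J$ consists of spheres, tori and essential annuli. Components of $N^*$ involving no annuli are balls, copies of $S^3$ or $\R P^3$, $I$-bundles over the torus or Klein bottle, torus bundles, or semi-bundles. These are tame by \cite{El} and Lemma~\ref{tame}.

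\s\n
{\it Step 3: the remaining components.} Take the parts of $J$ lying over annuli and M\"obius bands, together with collars of the tori they meet. Their union $P$ is Seifert fibered by circles parallel to the curves $c$. Each of its components meets $\bdry N^*$ and contains a fiber $c^*$ with zero twisting. The complement consists of $I$-bundles over tori and Klein bottles. Add to $P$ those over which the fibration extends, and then remove neighborhoods of the singular fibers.

Now $P$ and all the complementary pieces $Z$ are tame by Lemma~\ref{tame}. Make the tori between them convex, passing through copies of the curves $c^*$, so that their dividing curves are parallel to the fibers of $P$. Remove cups from each $Z$ until none is left. It remains to bound the number of dividing curves of $\bdry Z$.

If $Z$ is a solid torus, a meridian disk shows that there are two. If $Z$ is a layer, its boundary slopes differ and Lemma~\ref{factor} applies.

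Finally, let $Z$ be a twisted $I$-bundle. Let $\mu$ be its fiber over the M\"obius band and $\lambda$ the fiber of its other Seifert fibration. There are $2j$ dividing curves in a class $p\lambda+q\mu$ with $pq\ne0$. Assume $j\ge2$. Cut $Z$ along a convex nonseparating annulus bounded by rulings in the class $\mu$. As there are no cups, all dividing arcs cross this annulus.

We get a solid torus with longitude $\mu$. The two copies of the annulus make opposite contributions to its dividing slope, and edge rounding contributes $O(1/j)$. So the slope is $q/p+O(1/j)$, where the meridian has slope $0$. For large $j$, the solid torus therefore contains a convex torus with two dividing curves, of a slope independent of $j$. An annulus in the class $\mu$ from this torus to $\bdry Z$ gives a cup, by the imbalance principle. Thus $j$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}(a)]
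In a subsequence given by Proposition~\ref{Mtame}, we may assume that each order of modification is constant or tends to infinity. Absorb the constant orders into the base structure, along with one twist on each remaining torus. By Lemma~\ref{removal}, all Lutz modifications along the remaining tori are tight. These tori are incompressible, and by Proposition~\ref{operator} we need only one in each isotopy class.

So every sequence has infinitely many terms in a single family of the required kind, up to twist-equivalence. By Gray stability there are countably many such families. If finitely many did not suffice, we could enumerate them and choose the $k$th term of a sequence outside the first $k$ families, a contradiction.
\end{proof}

\section{Coincidences between families}

We need three facts about subsets of $\N^k$.
\begin{itemize}
\item Semilinear sets are exactly the sets definable in the first-order theory of $(\N,+)$ \cite{GS}. They include the upward closed sets, which have finitely many minimal elements.
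\item A set $E$ is a {\it slice} if $z,\,z+a,\,z+b\in E$ with $a,b\in\N^k$ implies $z+a+b\in E$. Every slice is semilinear (Eilenberg--Sch\"utzenberger \cite{ES}).
\item If $E\subset\N^k\times\N$ is semilinear and has finite fibers over $\N$, then the cardinality of the fiber over $n$ is eventually a quasi-polynomial \cite{Wo}.
\end{itemize}

A {\it $C$-system} for $\xi$ is a maximal system of disjoint nonisotopic incompressible tori, each isotopic to a convex torus with at most $C$ dividing curves. Extend each $S_i$ to a maximal system $U_i$, and choose $C\ge2$ so that each $U_i$ is a $C$-system for $\eta_i$. By Lemma~\ref{disjoint}(a) it is one for all $f_i(\bn)$. Thus every tight structure has a $C$-system.

Put $K=C+4d(M)+12$, and call a torus {\it deep} if its torsion is at least $K$. Applying Proposition~\ref{crossing} to the tori of a $C$-system in turn, and using maximality, we obtain:

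\begin{lemma}\label{deep}
Given any $C$-system for $\xi$, every deep torus is equivalent to a large torus of that system.\qed
\end{lemma}

By a {\it family} we now mean a map $f(\bn)=L_S^{\bn}\eta$, where $\eta$ is tight and $S$ is any finite list of tori which are deep for $\eta$. The tori may intersect, and some values may be $0$. By Corollary~\ref{commute}, the order of the operators is irrelevant. By Lemmas~\ref{deep} and~\ref{disjoint}(a), a $C$-system for $\eta$ is one for every nonzero $f(\bn)$.

Subdivide each $\N^{S_i}$ by requiring every coordinate either to have a fixed value less than $K$ or to be at least $K$. After renaming, the $f_i$ are families in this sense.

\begin{prop}\label{relation}
For any two families $f$ and $g$, the set of $(\bn,\bm)$ with $f(\bn)\cong g(\bm)$ is semilinear. Here $0\cong0$.
\end{prop}

\begin{proof}
Let $S,S'$ be their lists, and let $U,U'$ be $C$-systems for them. Given maps $\sigma:S'\to U$ and $\sigma':S\to U'$, put
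$$F(\bn,y)=L_{\sigma(S')}^{y}f(\bn),\qquad F'(\bm,x)=L_{\sigma'(S)}^{x}g(\bm),$$
for $x\in\N^S$ and $y\in\N^{S'}$. We regard $F(\bn,\cdot)$ as defined when $f(\bn)=0$ or the tori $\sigma(S')$ are large for $f(\bn)$, and likewise for $F'$. These conditions are upward closed. Let $E_{\sigma,\sigma'}$ be the set of $(\bn,\bm)$ for which both are defined and
\begin{equation}\label{exchange}
F(\bn+x,y)\cong F'(\bm+y,x)\quad\text{for all }x,y.
\end{equation}

Taking $x=y=0$ in (\ref{exchange}) gives $f(\bn)\cong g(\bm)$. Conversely, suppose that $\xi=f(\bn)=\phi_*g(\bm)\ne0$ with $\phi\in G$. By Lemma~\ref{deep}, choose $\sigma$ and $\sigma'$, with large values, so that $\phi(T')\sim\sigma(T')$ and $T\sim\phi(\sigma'(T))$ for $\xi$. By Corollary~\ref{commute}, both sides of (\ref{exchange}) lie in the orbit of $L_S^xL_{\phi(S')}^y\xi$. If $f(\bn)=g(\bm)=0$, then (\ref{exchange}) is trivial. So our set is the union of the finitely many $E_{\sigma,\sigma'}$.

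Each of these is a slice. Indeed, suppose it contains $(\bn,\bm)$, $(\bn+a,\bm+a')$ and $(\bn+b,\bm+b')$. Applying (\ref{exchange}) at the second, first and third of these points gives
\begin{align*}
F(\bn+a+b+x,\,y)&\cong F'(\bm+a'+y,\,b+x)\\
&\cong F(\bn+b+x,\,a'+y)\\
&\cong F'(\bm+a'+b'+y,\,x).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{torsion}
There are finitely many families $g_j(\bm,k)$, with last coordinate $k$, such that a tight structure $\xi$ has $\tor(\xi)\ge K+k$ if and only if $\xi\cong g_j(\bm,k)$ for some $j$ and $\bm$.
\end{lemma}

\begin{proof}
By Lemma~\ref{removal}, $\tor(\xi)\ge K+k$ if and only if $\xi=L_T^k\xi'$, with $\xi'$ tight and $T$ deep for $\xi'$. Up to $G$ we have $\xi'=f_i(\bn)$, and $T\sim V$ for some $V\in U_i$.

For given $i$ and $V$, consider the set of $\bn$ such that $V$ is equivalent to a deep torus for $f_i(\bn)$. It is upward closed by Corollary~\ref{commute}(a). For each of its minimal elements $a$, choose such a deep torus $T_a$, and take the family $(\bm,k)\mapsto L_{T_a}^kf_i(a+\bm)$. If $\bn\ge a$ and $T$ is as above, then $T\sim V\sim T_a$ for $f_i(\bn)$. Hence $L_T^kf_i(\bn)=L_{T_a}^kf_i(\bn)$.
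\end{proof}

Proposition~\ref{relation} proves Theorem~\ref{classification}(b). Together with Lemma~\ref{torsion} it proves (c), since only finitely many $f_i(\bn)$ have torsion less than $K$.

Let $P_i$ consist of the $\bn$ for which $(i,\bn)$ is the lexicographically least representative of its orbit. These sets are definable, and hence semilinear. The torsion of $f_i(\bn)$ is at least as large as every coordinate of $\bn$. So the number of $G$-orbits of torsion at most $n$ is finite, is $O(n^{d(M)})$, and is eventually a quasi-polynomial. As it is nondecreasing, its leading coefficient does not depend on the residue class.

\section{The degree, and reducible manifolds}

\subsection{The lower bound}

We show that $N_M(n)\ge cn^d$ for large $n$, where $d=d(M)\ge1$ and $c>0$. The same bound then holds for $G$-orbits.

Fix a system $U$ of $d$ disjoint nonisotopic incompressible tori. Suppose that a piece of $M|U$ is a layer, or that some torus of $U$ has twisted $I$-bundles on both sides. Then $d=1$ and $M$ is a torus bundle or semi-bundle. It has tight structures of arbitrarily large finite torsion \cite{Gi2,Gi3,Co2}, so $N_M$ is unbounded and has degree $1$. We exclude these cases.

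We now put a contact form on each piece. By maximality of $U$, a Seifert piece has a fibration with orientable base. Give it a form whose Reeb orbits are the fibers and which is $T^2$-invariant near the boundary. The other pieces are {\it simple}: they have no essential tori or annuli, and their mapping class groups are finite \cite{Jo}.

For a simple piece we use the construction of Colin and Honda (\cite[Th\'eor\`eme 1.3]{CH} and its proof; see also \cite[Th\'eor\`eme 2.1]{BC}). It gives a surface $\Sigma$, with nonzero boundary class on each boundary torus, and a contact form without contractible Reeb orbits. The Reeb field is tangent to the boundary and positively transverse to $\Sigma$. The form extends over collars so as to become $T^2$-invariant near the new boundary. In each collar, the Reeb field is positively transverse to a foliation by annuli whose slope is arbitrarily close to that of $\bdry\Sigma$.

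Each boundary torus of a simple piece therefore has a nonempty open {\it excluded cone} of classes, negative on $\Sigma$ and on the annuli. No Reeb orbit is homotopic in the piece to a class in this cone.

Join the forms across each $T\in U$ by a generic $T^2$-invariant form which contains a {\it standard part} $\cos t\,dx-\sin t\,dy$ with $K+n_T$ full turns. Call the resulting structure $f(\bn)$, $\bn\in\N^U$. There are no contractible Reeb orbits. By Hofer's theorem \cite{Hof} applied to finite covers, and residual finiteness, $f(\bn)$ is universally tight. Thus $f$ is a family, with $C$-system $U$.

\begin{prop}\label{distinct}
The number of $\bn'$ for which $f(\bn')$ is isomorphic to $f(\bn)$ is bounded independently of $\bn$.
\end{prop}

\begin{proof}
Let $\phi$ be an isomorphism from $f(\bn)$ to $f(\bn')$. Removing a twist from a standard part leaves a universally tight structure. By the last assertion of Proposition~\ref{crossing}, each $\phi(T)$, $T\in U$, can be isotoped off $U$. So $\phi$ preserves $U$ up to isotopy.

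There are finitely many possible actions on the tori, their sides and the groups $H_1(T;\Z/3)$. By comparing two isomorphisms with the same action, it suffices to bound $|n_T-n_T'|$ when this action is trivial. Fix $T$, and let $A$ be the action of $\phi$ on $H_1(T;\Z)$. If $T$ bounds a twisted $I$-bundle, let $\iota$ be the induced involution of $H_1(T;\Z)$ and put $\epsilon=2$. Otherwise put $\iota=\mathrm{id}$ and $\epsilon=1$.

\s\n
{\it Regluing.} Suppose that $T$ is adjacent to a simple piece. Then $A$ has finite order and is trivial modulo $3$, so $A=\mathrm{id}$. Fix, once and for all, a new gluing map along $T$ with the following property: for $h$ in some open cone, both $h$ and $\iota h$ lie in the excluded cones of the adjacent simple pieces. This is possible because $SL_2(\Z)$ is transitive on primitive classes and $\iota$ fixes one of them.

On the reglued manifold, construct structures $f_T(\bn)$ as before, from the same forms on the pieces. By Proposition~\ref{operator}, the completions of $f(\bn)$ and $f(\bn')$ along $T$ are contactomorphic by a map which is the same translation by a multiple of $2\pi$ in both ends. Truncate the ends far out and reglue them. For large $R$ we obtain an isomorphism
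\begin{equation}\label{reglued}
f_T(\bn+Re_T)\longrightarrow f_T(\bn'+Re_T)
\end{equation}
which takes each class $h\in H_1(T)$ to $Ah$. Here $e_T$ is the basis vector of $T$. If $T$ is adjacent to no simple piece, we take $f_T=f$, $R=0$, and all of $H_1(T)$ as the cone. In both cases we choose the coordinates in the standard part so that $\iota$ is an isometry.

\s\n
{\it Counting orbits.} We follow \cite[\S3.2]{BC}. Let $h$ be a primitive class in the cone, outside a finite set of slopes. This set consists of the Seifert fiber slopes, the slopes at which the Reeb direction is stationary in the invariant region around $T$, and their images under $\iota$.

Cut a homotopy from $h$ to a Reeb orbit along $U$. An essential singular annulus in a piece either has fiber slope, or lies in a twisted $I$-bundle and exchanges $h$ with $\iota h$. Together with the choice of cone, this shows that all orbits homotopic to $h$ lie in the invariant region around $T$, in the class $h$ or $\iota h$. They are simple and form Morse--Bott tori. There are $\epsilon$ tori in each turn of the standard part, all with the same action. The number of other tori is bounded independently of $h$ and $\bn$.

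Since there are no contractible orbits, cylindrical contact homology in the class $h$ is defined and is an invariant \cite{BC,HN}. Each torus contributes two generators. As in \cite[\S3.2]{BC}, the differential has no terms between generators from the standard part: the actions are equal, and the two cylinders within each torus cancel. So the differential has bounded rank, and the homology of $f_T(\bn)$ in the class $h$ has rank $2\epsilon n_T+O(1)$.

Choose $h$ so that this applies to both $h$ and $Ah$. Then (\ref{reglued}) gives $n_T-n_T'=O(1)$.
\end{proof}

\begin{lemma}\label{linear}
There is a constant $c$ such that $\tor f(\bn)\le c(1+|\bn|)$ for all $\bn$.
\end{lemma}

\begin{proof}
Suppose that $f(\bn)$ has infinite torsion. By Lemma~\ref{torsion}, there is a family $g$ and an unbounded sequence $z_1\le z_2\le\cdots$ with $f(\bn)\cong g(z_l)$ for all $l$. Now $g(z_l)$ is obtained from $g(z_1)$ by $|z_l-z_1|$ modifications along deep tori. By Lemma~\ref{deep} and Corollary~\ref{commute}, it follows that $f(\bn)\cong f(\bn+y_l)$ with $|y_l|=|z_l-z_1|$. This contradicts Proposition~\ref{distinct}.

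So $\bn\mapsto\tor f(\bn)$ takes finite values. Its graph is semilinear by Proposition~\ref{relation} and Lemma~\ref{torsion}. A function with semilinear graph grows at most linearly.
\end{proof}

Proposition~\ref{distinct} and Lemma~\ref{linear} give the lower bound. This completes the proof of Theorem~\ref{classification}, and of Theorem~\ref{count} for irreducible manifolds.

\subsection{Connected sums}\label{sums}

A connected sum of tight manifolds is tight. Every closed tight manifold is a sum of prime ones, which are unique up to order and isomorphism \cite{Co1,DG}. There is only one tight structure on $S^1\times S^2$ \cite{El}.

The torsion of a tight sum is the maximum of the torsions of its summands. Indeed, the sums can be performed away from a given torsion layer. Conversely, a torsion layer is incompressible, so it misses the spheres of some prime decomposition.

Let $M_j$ be the distinct oriented irreducible summands of $M$, with multiplicities $k_j$. Then
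$$N_M(n)=\prod_j\binom{N_{M_j}(n)+k_j-1}{k_j}.$$
If $M$ carries a tight structure, so does each $M_j$. The right side is then eventually a quasi-polynomial of degree $\sum_jk_jd(M_j)=d(M)$. This proves Theorem~\ref{count}.\qed

\s
The proof gives no bound on $c_M$, on the period, or on the point from which $N_M$ is quasi-polynomial.

\s\n
{\bf Question:} Is there a manifold for which the period is greater than one?

\end{document}
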